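\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title{How singular is the optimal nonpositively curved metric\\ on a Riemann surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the nonpositively curved metric of least area and unit systole in a given conformal class on a closed surface.
Katz and Sabourau left open whether this metric has finitely many singularities.
We prove that it is always flat outside finitely many points and finitely many arcs of trajectories of a holomorphic quadratic differential.
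In every genus at least two the arcs do occur for an open set of conformal classes, so the answer is negative.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \textit{conformal metric} on a closed Riemann surface $X$ of genus $g\ge2$ is a length element $\rho=\rho(z)|dz|$.
It is called \textit{nonpositively curved} if in every holomorphic chart the function $u=\log\rho$ is subharmonic and not identically $-\infty$.
In this case $\kappa=\Delta u$ is a positive measure on $X$ of mass $4\pi(g-1)$, and $-\kappa$ is the curvature.
The metric is flat outside the set $Z=\supp\kappa$.
An atom of $\kappa$ of mass $2\pi\beta$ is a \textit{cone point} of total angle $2\pi(1+\beta)$.
If $Z$ is finite, we say that $\rho$ is a \textit{flat cone metric}.

Denote by $A(\rho)$ the area and by $\sys(\rho)$ the infimum of lengths of noncontractible rectifiable closed curves.
Put
\[
\sigma(\rho)=\frac{A(\rho)}{\sys(\rho)^2},\qquad F(X)=\inf_\rho\sigma(\rho),
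\]
where $\rho$ runs over the nonpositively curved conformal metrics on $X$.
The infimum is attained by a metric which is unique up to scaling (Lemma~\ref{lem:exist}).
We call it the \textit{optimal metric} of $X$.

Without the curvature condition this problem was studied by Gromov~\cite{Gromov} and Bavard~\cite{Bavard}, and it is the minimal area problem of Zwiebach's closed string field theory~\cite{Zwiebach}.
For some conformal classes its solution is given by a Jenkins--Strebel quadratic differential~\cite{Strebel}.
Headrick and Zwiebach~\cite{HZ1} treated it by convex duality, and they also mention numerical experiments with the nonpositively curved version.

Katz and Sabourau minimized $\sigma$ over nonpositively curved metrics in all conformal classes at once.
They found the minimum in genus two~\cite{KS06}, and proved that in every genus the local minimizers are flat cone metrics~\cite{KS21}.
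Their proof merges cone points by a surgery which changes the conformal class.
For a fixed class they note that a minimizer exists in a weak sense, and that it is unknown whether it has finitely many singularities~\cite[\S2.1]{KS21}.

Our goal is to describe the singularities of the optimal metric of an arbitrary Riemann surface.
To state the result, call a shortest noncontractible closed curve a \textit{systole}, and call it \textit{regular} if it avoids $Z$.
A family of curves \textit{fills} $X$ if finitely many of them cut $X$ into disks.
The \textit{vertical trajectories} of a quadratic differential $q$ are the curves along which $q<0$.

\begin{theorem}\label{thm1}
The optimal metric $\rho$ of $X$ satisfies one of the following.
\begin{itemize}
\item[(i)] It is a flat cone metric, and its regular systoles fill $X$.
\item[(ii)] $\rho^2=|q|$ for a holomorphic quadratic differential $q$.
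\item[(iii)] There is a holomorphic quadratic differential $q\ne0$ with $|q|\le\rho^2$ such that $Z$ consists of some zeros of $q$ and of a finite nonempty collection of closed arcs of its vertical trajectories.
On these arcs $|q|=\rho^2$, and in the interior of each arc $\kappa$ has a positive real analytic density with respect to length.
Every cone point is a zero of $q$.
\end{itemize}
In case (i) we have $F(X)\le C_g$ for a constant $C_g$ depending only on the genus.
\end{theorem}

The first two cases are familiar.
The extremal surface of genus two has sixteen cone points of angle $9\pi/4$~\cite{KS06}, so it belongs to case (i).
To get case (ii), glue long flat cylinders of unit circumference, three at a time, along theta graphs with edges of length $1/2$.
The result is optimal by the length--area inequality.
The next theorem answers the question of Katz and Sabourau.

\begin{theorem}\label{thm2}
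For every $g\ge2$, case (iii) holds on a nonempty open subset of the moduli space of Riemann surfaces of genus $g$.
In particular, the optimal metrics of these surfaces have uncountably many singular points.
\end{theorem}

We also solve the first of the open problems listed in~\cite[\S1.3]{KS21}, which concerns the minimizers with free conformal class.

\begin{theorem}\label{thm3}
Suppose that a nonpositively curved flat cone surface of genus $g\ge2$ locally minimizes $\sigma$, in the Lipschitz topology, among nonpositively curved Riemannian metrics with conical singularities.
Then its regular systoles fill it, and the interior of the union of all its systoles is connected.
\end{theorem}

\section{Subharmonic metrics}\label{sec:prelim}

In this section we collect the basic properties of nonpositively curved conformal metrics.
For potential theory we refer to~\cite{Ransford}.
We use the following results of Reshetnyak and Huber, see~\cite{Reshetnyak,Fillastre,LW}.
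The distance $d_\rho$ defined by $\rho$ induces the topology of $X$ and is locally $\mathrm{CAT}(0)$.
An open set is locally isometric to the Euclidean plane if and only if it avoids $Z$.

It follows that a geodesic loop is noncontractible and that a closed geodesic is shortest in its free homotopy class.
The systoles are simple closed geodesics and lie in finitely many classes.
By the flat strip theorem~\cite[II.2.13]{BH}, the systoles of one class form a parallel family $\gamma_y$, where $y$ runs over a compact interval, possibly a point.
The curves with $y$ in the interior of the interval sweep an open flat cylinder, which we call a \textit{band}.
They are exactly the regular systoles of this class.
Thus the space $\mathcal S$ of all systoles is a finite union of compact intervals.

\begin{lemma}\label{lem:exist}
The optimal metric exists and is unique up to scaling.
The function $F$ is upper semicontinuous on the moduli space.
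\end{lemma}

\begin{proof}
Take a minimizing sequence $\rho_n$ with unit systole.
The subharmonic functions $\rho_n^2$ have bounded integrals, so they are locally uniformly bounded.
They do not tend to zero uniformly.
Hence, along a subsequence, $\log\rho_n$ converges almost everywhere to a subharmonic function $\log\rho$, and $\limsup\rho_n\le\rho$ everywhere.
Fatou's lemma gives $A(\rho)\le F(X)$, and its reverse form applied on curves gives $\sys(\rho)\ge1$.

A sum of two functions with subharmonic logarithm has subharmonic logarithm.
So the nonpositively curved metrics with $\sys\ge1$ form a convex set.
The area is strictly convex on it, which gives uniqueness.

Now write $\rho=e^v\rho_0$, where $\rho_0$ is the hyperbolic metric.
The curvature condition reads $\Delta_0v\ge-1$.
Let $v_\epsilon$ be the average of $v$ with a smooth radial kernel of hyperbolic radius $\epsilon$.
Then $\Delta_0v_\epsilon\ge-1$ and $v_\epsilon\ge v-O(\epsilon^2)$, and by Jensen's inequality the area does not increase.
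Multiplying $v_\epsilon$ by a constant slightly less than one makes the curvature strictly negative.
So $F(X)$ is the infimum of $\sigma$ over smooth metrics of negative curvature.
Such a metric can be perturbed into all nearby conformal classes, and the semicontinuity follows.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $\rho$ be a nonpositively curved flat cone metric and let $\Gamma$ be a union of pairwise nonhomotopic regular systoles.
If they do not fill $X$, then some simple closed geodesic passes through a cone point and avoids $\Gamma$.
\end{lemma}

\begin{proof}
Let $W$ be the metric completion of a component of $X\setminus\Gamma$ which is not a disk.
Its boundary is piecewise geodesic with corners of angle less than $\pi$.
A shortest noncontractible closed curve in $W$ is simple, and it either avoids $\partial W$ or is a boundary component without corners.
If it contains no cone point, slide it parallel to itself until it meets a cone point or $\partial W$.
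It cannot reach $\partial W$ in both directions, because the curves of $\Gamma$ are nonhomotopic and $X$ is not a torus.
The curve obtained at a cone point is again a shortest one in $W$, so it is simple and avoids $\partial W$.
\end{proof}

\section{Potential of the optimal metric}\label{sec:potential}

In this section we construct a function which plays the role of the Lagrange multiplier of the curvature condition.
Until the end of Section~\ref{sec:zeros}, $\rho$ is the optimal metric with unit systole, $dA$ is its area measure and $A=A(\rho)$.

Let $V$ be the convex set of functions $v=\log(\rho'/\rho)$, where $\rho'$ is a smooth positive conformal metric of nonpositive curvature.
Each $v\in V$ is lower semicontinuous and bounded below, and so is the function $I_v(\gamma)=\int_\gamma v\,ds$ on $\mathcal S$.
Here $ds$ is the arc length for $d_\rho$.
The mean $\overline v=\frac1A\int v\,dA$ is finite, since $\rho^2\log\rho$ is locally bounded.
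We say that a probability measure $\nu$ on $\mathcal S$ is \textit{balanced} if
\begin{equation}\label{eq:balanced}
\int_{\mathcal S}I_v\,d\nu\le\overline v\qquad\text{for all }v\in V.
\end{equation}
This is a one-sided version of the extremality criterion of Beurling and Bavard~\cite{Bavard}.

\begin{lemma}\label{lem:balanced}
There exists a balanced measure.
\end{lemma}

\begin{proof}
Fix $v\in V$.
For $0<t<1$ the metric $e^{tv}\rho=\rho^{1-t}\rho'^{\,t}$ is nonpositively curved and has area $A(1+2t\overline v+o(t))$.
Since $\rho$ is optimal, there are noncontractible closed curves $c_t$ with
\[
\int_{c_t}e^{tv}\rho\,|dz|\le1+t\overline v+o(t).
\]
Their $\rho$-lengths are at least one, and tend to one as $t\to0$ because $v$ is bounded below.
The inequality $e^{tv}\ge1+tv$ gives $\int_{c_t}v\rho\,|dz|\le\overline v+o(1)$.
Parametrize $c_t$ by $\rho$-length.
A subsequence converges uniformly to a systole $\gamma$, and $I_v(\gamma)\le\overline v$ by Fatou's lemma.

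Consider the continuous functions on $\mathcal S$ which are bounded above by $I_v-\overline v$ for some $v\in V$.
They form a convex set, and we have shown that it is disjoint from the open cone of positive functions.
By the Hahn--Banach theorem there is a probability measure $\nu$ giving each of them a nonpositive integral.
As $I_v-\overline v$ is an increasing limit of continuous functions, $\nu$ is balanced.
\end{proof}

Let $G(x,y)$ be the symmetric Green function of the hyperbolic metric, with singularity $\frac1{2\pi}\log|x-y|$.
For a balanced $\nu$ put
\[
\lambda=2\,dA-2A\int_{\mathcal S}ds_\gamma\,d\nu(\gamma),
\]
where $ds_\gamma$ is the length measure on $\gamma$.
The total mass of $\lambda$ is zero.
The function $G\lambda=\int G(\cdot,y)\,d\lambda(y)$ is locally a sum of a continuous and a superharmonic function.
In particular it is lower semicontinuous.
We define the \textit{potential} of $\nu$ as $f=G\lambda-\min G\lambda$, so that $f\ge0$ and $\Delta f=\lambda$.

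\begin{lemma}\label{lem:potential}
The potential vanishes on $Z$.
It is positive on every systole which is an atom of $\nu$.
\end{lemma}

\begin{proof}
The first claim is proved in the manner of Frostman's theorem.
Every smooth measure $\kappa'\ge0$ of mass $4\pi(g-1)$ corresponds to a smooth metric $\rho'$, and then $v=G\kappa'-G\kappa+\mathrm{const}$.
By~\eqref{eq:balanced} this function is $\lambda$-integrable, and Fubini's theorem gives
\[
0\le\int v\,d\lambda=\int f\,d\kappa'-\int f\,d\kappa.
\]
Take $\kappa'$ rotationally symmetric and let it concentrate at a zero of $f$.
We get $\int f\,d\kappa=0$.
The set $\{f=0\}$ is closed, so it contains $Z$.

Now let $\gamma$ be an atom of $\nu$ and suppose that $f(p)=0$ at a point $p\in\gamma$.
Let $z$ be a coordinate centered at $p$, let $D_s=\{|z|<s\}$, and write $\kappa(\{p\})=2\pi\beta$ with $\beta\ge0$.
Near $p$ we have
\[
u(z)=\beta\log|z|+\int\log|z-\zeta|\,d\tau(\zeta)+O(1)
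\]
for a positive measure $\tau$ of mass at most $1/2$.
Hence the area of $D_s$ is $O(s^{2+2\beta})$.
On the other hand,
\[
d_\rho(p,\partial D_s)\ge c\,s^\beta\int_{s/2}^s\exp\Big(\int\log\big|r-|\zeta|\big|\,d\tau(\zeta)\Big)dr\ge c's^{\beta+3/2}.
\]
The last step is Jensen's inequality, together with the fact that the mean of $\log|r-a|$ over $[s/2,s]$ is at least $\log s-\mathrm{const}$ for every $a$.
So the length of $\gamma$ in $D_s$ dominates the area of $D_s$, and $\lambda(D_s)<0$ for all small $s$.
The mean of $f$ over a small circle $\partial D_r$ then equals
\[
f(p)+\int_0^r\frac{\lambda(D_s)}{2\pi s}\,ds<0,
\]
which is impossible.
\end{proof}

\begin{proposition}\label{prop}
There are pairwise nonhomotopic regular systoles $\gamma_1,\dots,\gamma_N$, positive numbers $w_j$ and a continuous function $f\ge0$ such that
\[
\Delta f=2\,dA-\sum_jw_j\,ds_{\gamma_j}.
\]
The set $E=\{f=0\}$ contains $Z$ and is disjoint from $\Gamma=\bigcup\gamma_j$.
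\end{proposition}

\begin{proof}
By Lemma~\ref{lem:potential}, an atom of a balanced measure $\nu$ avoids $Z$.
Only finitely many systoles are not regular, so $\nu$ is carried by the regular ones.
In a band every $v\in V$ is smooth and subharmonic, hence $I_v(\gamma_y)$ is a convex function of $y$.
Therefore $\nu$ remains balanced if on each band we move its whole mass to the barycenter.
Take for $f$ the potential of the new measure and apply Lemma~\ref{lem:potential} again.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

We keep the notation of Proposition~\ref{prop}.
Outside $\Gamma$ we have $\Delta f=2\rho^2$ in charts.
The right hand side is locally bounded, so there $f$ belongs to $W^{2,k}_{\mathrm{loc}}$ for all finite $k$ and is of class $C^1$.
Since $u_z\in L^{k}_{\mathrm{loc}}$ for $k<2$, the expression
\begin{equation}\label{eq:q}
q=2(f_{zz}-2u_zf_z)\,dz^2
\end{equation}
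is locally integrable on $X\setminus\Gamma$.
It is twice the $(2,0)$-part of the Hessian of $f$ and does not depend on the chart.
Write $\kappa(\{p\})=2\pi\beta_p$.
We need two lemmas, whose proofs are given in Sections~\ref{sec:hessian} and~\ref{sec:zeros}.

\begin{lemma}\label{lem:holo}
The differential $q$ extends holomorphically to $X$.
Along a unit speed geodesic $c$ in $X\setminus(E\cup\Gamma)$ we have
\begin{equation}\label{eq:second}
(f\circ c)''=1+\Re q(\dot c).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:zeros}
At every $p\in E$ we have $\ord_pq\ge2\beta_p$.
If $p$ is not isolated in $E$, then $|q|=\rho^2$ at $p$.
If moreover $q(p)\ne0$, then $E$ approaches $p$ only in vertical directions.
\end{lemma}

\textit{Step 1: either (ii) holds, or $|q|\le\rho^2$ everywhere.}
We may assume that $q\ne0$.
By Lemma~\ref{lem:zeros}, all atoms of $\kappa$ are zeros of $q$.
Let $\kappa_c$ be the nonatomic part of $\kappa$.
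The function $h=\log(|q|/\rho^2)$ on $X$ satisfies
\begin{equation}\label{eq:h}
\Delta h=\mu-2\kappa_c,\qquad\text{where}\quad\mu=2\pi\sum_p(\ord_pq-2\beta_p)\,\delta_p\ge0.
\end{equation}
If $\kappa_c=0$, then $h$ is subharmonic and hence constant, which gives (ii) after rescaling $q$.

Suppose that $\kappa_c\ne0$.
Then $Z^*=Z\setminus\{q=0\}$ is nonempty.
It contains no atoms and therefore no isolated points, so $h=0$ on $Z^*$ by Lemma~\ref{lem:zeros}.
In particular the restriction of $u$ to $Z$ is continuous at the points of $Z^*$.
By the continuity principle~\cite[Theorem 3.1.3]{Ransford}, a logarithmic potential is continuous at every point at which its restriction to the support of its measure is continuous.
So $h$ is continuous outside the zeros of $q$.
There the function $h^+=\max(h,0)$ is harmonic wherever it is positive, and hence is subharmonic.

Near a zero $p$ of $q$ we have $h^+\le\mathrm{const}-2u_1$, where $u_1=u-\beta_p\log|z|$ is subharmonic and $\Delta u_1$ has no atom at $p$.
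So the mean of $h^+$ over the circle $|z|=r$ is $o(\log\frac1r)$.
By the submean inequality the same is true for its maximum, and such a singularity of a subharmonic function is removable.
Thus $h^+$ is constant.
It vanishes on $Z^*$, so $h\le0$.

From now on we assume that $|q|\le\rho^2$, and that $\kappa_c\ne0$ if $q\ne0$.

\medskip
\textit{Step 2: the set $E$ is locally convex.}
Let $B$ be a small convex ball centered at a point of $E$ and disjoint from $\Gamma$.
Join two points of $E\cap B$ by the geodesic $c$ in $B$.
If $c$ leaves $E$, take a maximal interval on which $f\circ c>0$.
By~\eqref{eq:second} the function $f\circ c$ is convex on this interval, while it vanishes at both ends.
This is a contradiction, so $c\subset E$.

\medskip
\textit{Step 3: if $q=0$, then (i) holds.}
If $E$ had a nonisolated point, it would contain a nontrivial geodesic by Step 2.
By Lemma~\ref{lem:zeros} we would have $u=-\infty$ on this geodesic, but a closed polar set is totally disconnected.
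So $E$ is finite, and $\rho$ is a flat cone metric.

If the curves $\gamma_j$ do not fill, Lemma~\ref{lem:fill} gives a closed geodesic $c$ avoiding $\Gamma$.
The maximum of $f$ on $c$ is attained outside $E$, where $(f\circ c)''=1$.
This is impossible, so they fill.

By~\cite[\S4]{KS21}, the systoles of a nonpositively curved flat cone surface lie in at most $N_g=2^{10}g^2\log g$ homotopy classes.
So $X\setminus\Gamma$ is a union of nonpositively curved disks of total perimeter at most $2N_g$.
These disks satisfy the Euclidean isoperimetric inequality, which gives $A\le C_g=N_g^2/\pi$.

\medskip
\textit{Step 4: if $q\ne0$, then (iii) holds.}
Take $p\in E$ and a ball $B$ as in Step 2, centered at $p$ and containing no zeros of $q$ except possibly $p$.
Let $c\subset E$ be the geodesic from $p$ to another point of $E\cap B$, and let $\zeta$ be a local primitive of $\sqrt q$ along $c\setminus\{p\}$.
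Since $|d\zeta|\le\rho$, the function $\zeta\circ c$ is locally Lipschitz.
By Lemma~\ref{lem:zeros} its derivative is purely imaginary wherever it exists.
Hence $c$ is an initial segment of one of the finitely many vertical rays from $p$.
So $E$ is a finite star near each of its points.
By compactness it is a finite graph with vertical edges and possibly isolated vertices.
We count the zeros of $q$ on $E$ as vertices.

The function $h\le0$ vanishes on the open edges by Lemma~\ref{lem:zeros}.
By~\eqref{eq:h} it is subharmonic on each component of $X\setminus E$, so on each component it is either negative or identically zero.
On each side of an open edge it is harmonic and continuous up to the edge, and so extends by reflection.
By~\eqref{eq:h}, the density of $\kappa$ on the edge is half the sum of the absolute values of the two normal derivatives of $h$.
It is zero if $h$ vanishes on both sides.
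Otherwise it is real analytic and, by Hopf's lemma, positive.
The second alternative occurs for some edge because $\kappa_c\ne0$.
The set $Z$ consists of the closures of such edges and of the atoms.
This proves Theorem~\ref{thm1}. \qed

\section{Hessian of the potential}\label{sec:hessian}

\begin{proof}[Proof of Lemma~\ref{lem:holo}]
Outside $\Gamma$ we have $f_{z\overline z}=\frac12\rho^2$ and $u_{z\overline z}=\frac14\kappa$.
The function $u$ is locally bounded above and lies in $W^{1,1}_{\mathrm{loc}}$, so $(\rho^2)_z=2u_z\rho^2$.
In the sense of distributions,
\[
\partial_{\overline z}f_{zz}=u_z\rho^2,\qquad
\partial_{\overline z}(2u_zf_z)=\tfrac12f_z\,\kappa+u_z\rho^2.
\]
The product rule here is justified by approximating $f_z$ with smooth functions in $W^{1,3}_{\mathrm{loc}}$, and hence locally uniformly.
The $C^1$ function $f$ attains its minimum at every point of $\supp\kappa$, so $f_z\,\kappa=0$.
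By Weyl's lemma $q$ is holomorphic outside $\Gamma$.

Near a point of $\Gamma$ choose a coordinate in which $\rho=|dz|$.
The curves $\gamma_j$ through this point are straight lines, and
\[
f=\tfrac12|z|^2-\tfrac12\sum_jw_j\operatorname{dist}(z,\gamma_j)+H
\]
with $H$ harmonic.
Off the lines we get $q=2H_{zz}\,dz^2$, which extends holomorphically.

Finally, in a flat coordinate outside $E\cup\Gamma$ the second derivative of $f$ in the direction $e^{i\theta}$ equals $2f_{z\overline z}+2\Re(f_{zz}e^{2i\theta})$.
This is~\eqref{eq:second}.
\end{proof}

\section{Zeros of the potential}\label{sec:zeros}

We use a blow-up argument, as in the theory of the obstacle problem~\cite{Caffarelli}.

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
Let $z$ be a coordinate centered at $p$, let $\beta=\beta_p$ and write $q=Q(z)\,dz^2$.
Put
\[
f_r(z)=r^{-2-2\beta}f(rz),\qquad u_r(z)=u(rz).
\]
Since $\rho=O(|z|^\beta)$, the functions $\Delta f_r$ are locally uniformly bounded as $r\to0$.
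Also $f_r\ge0$ and $f_r(0)=0$.
By Harnack's inequality and elliptic estimates the family $f_r$ is bounded in $W^{2,3}_{\mathrm{loc}}$ and precompact in $C^1_{\mathrm{loc}}$.

Near $p$ the function $u_z$ equals $\frac1{4\pi}\int\frac{d\kappa(\zeta)}{z-\zeta}$ up to a bounded term.
For fixed $R$ the integral of $r/|rz-\zeta|$ over $|z|<R$ is bounded uniformly in $r$ and $\zeta$, and it tends to zero with $r$ if $\zeta\ne0$.
By dominated convergence $\partial_zu_r\to\beta/(2z)$ in $L^1_{\mathrm{loc}}$.
Formula~\eqref{eq:q} becomes
\begin{equation}\label{eq:scaled}
r^{-2\beta}Q(rz)=2\left(\partial_z^2f_r-2\,\partial_zu_r\,\partial_zf_r\right).
\end{equation}
The right hand side is bounded in $L^1_{\mathrm{loc}}$, hence $\ord_pq\ge2\beta$.
If $\beta>0$, both $q$ and $\rho$ vanish at $p$ and there is nothing more to prove.

Let $\beta=0$ and let $P$ be a limit of a sequence $f_r$ with $r\to0$.
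The function $\rho^2$ is subharmonic, so $\rho^2(rz)\to\rho^2(0)$ in $L^1_{\mathrm{loc}}$ and $\Delta P=2\rho^2(0)$.
By~\eqref{eq:scaled} we have $2P_{zz}=Q(0)$.
As $P$ and its gradient vanish at the origin,
\[
P(z)=\tfrac12\left(\rho^2(0)|z|^2+\Re\big(Q(0)z^2\big)\right).
\]
From $P\ge0$ we get $|Q(0)|\le\rho^2(0)$.
Now suppose that points $z_n\in E\setminus\{p\}$ tend to $p$ and $z_n/|z_n|\to e^{i\theta}$.
Taking $r=|z_n|$ we obtain $P(e^{i\theta})=0$.
This forces $Q(0)e^{2i\theta}=-\rho^2(0)$, which gives both remaining claims.
\end{proof}

\section{Example with singular arcs}\label{sec:example}

In this section we prove Theorem~\ref{thm2}.
The example is close to a nodal surface containing the once-punctured square torus, whose minimal area metric without the curvature condition was studied in~\cite{HZ2}.

By the length--area inequality, $F(X)\ge M$ whenever $X$ contains a noncontractible annulus of modulus $M$.
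So case (i) is excluded on the open set of surfaces containing such an annulus with $M>C_g$.
Let $F_Q(X)$ be the minimum of $\sigma(|q|^{1/2})$ over holomorphic quadratic differentials of unit area.
The systole is upper semicontinuous in $(X,q)$, and these differentials form a bundle with compact fibers.
Hence the minimum is attained and $F_Q$ is lower semicontinuous.
By Lemma~\ref{lem:exist} the set $\{F<F_Q\}$, where case (ii) fails, is open.
It remains to find surfaces with arbitrarily long annuli for which (ii) fails.

Let $P_k$ be the flat cone surface of genus $k$ glued from a regular $4k$-gon by identifying opposite sides.
Scale it so that its systole and the inradius of the polygon exceed $10$.
Remove a central square of perimeter one from each of $P_1$ and $P_{g-1}$, and join the two boundaries by the flat cylinder $\{0\le\Im z\le M\}/\mathbb Z$, where $M\ge1$.
The corners of the squares become cone points of angle $5\pi/2$.
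We obtain a nonpositively curved metric of area $M+C$ on a Riemann surface $X_M$ of genus $g$, with $C$ independent of $M$.

Its systole is one.
Indeed, a closed curve of length less than one lies either in a disk, or in the union of the cylinder with the $1$-neighborhoods of its ends.
This union is an annulus with a $1$-Lipschitz retraction onto the core circle, so the curve is contractible in both cases.
Hence $F(X_M)\le M+C$.

The rotation $z\mapsto z+1/4$ extends to an automorphism $T$ of $X_M$ of order four.
By uniqueness, $T$ is an isometry of the optimal metric.
Suppose that this metric is $|q|^{1/2}$, normalized to have unit systole, and write $q=Q(z)\,dz^2$ on the cylinder.

The integral of $|Q|$ over each horizontal circle is at least one, and the integral over the whole cylinder is at most $M+C$.
So within distance one of each end there is a circle on which this integral is at most $1+C$.
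Estimating the Fourier coefficients of $Q$ on these two circles, we get
\[
Q(z)=Q_0+O(e^{-\pi M})\qquad\text{for }|\Im z-M/2|\le2,
\]
where the constant $Q_0$ satisfies $|Q_0|\ge1/2$ for large $M$.
A primitive $\zeta$ of $\sqrt Q$ in this strip has a period $\omega$, and $\Im(\zeta/\omega)$ is $C^1$-close to $\Im z+\mathrm{const}$.
Its middle level set is a closed geodesic $\gamma$ homotopic to the core and containing no zeros of $q$.
Let $\ell$ be its length.

By the Gauss--Bonnet formula, $q$ has two zeros, counted with multiplicity, on the side of $\gamma$ coming from $P_1$.
The automorphism $T$ permutes them, so $T^2$ fixes each of them.
The maximal flat cylinder containing $\gamma$ is $T$-invariant, and $T$ acts on it as a rotation of order four.
Its boundary on the side of $P_1$ passes through one of these zeros, say $p$.
Since $T^2p=p$, this boundary returns to $p$ after length $\ell/2$.
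A geodesic loop is noncontractible, so $\ell\ge2$.

Now every horizontal circle has length at least two, and therefore the area is at least $4M$.
For large $M$ this contradicts $F(X_M)\le M+C$.
Theorem~\ref{thm2} is proved. \qed

\section{Excision along a saddle connection}\label{sec:excision}

In this section we prove Theorem~\ref{thm3}.
We combine the kite excision of~\cite{KS21} with a smoothing of the cone points, which lengthens curves at a much smaller cost in area.

Normalize the systole to be one, and let $\Gamma$ consist of one regular systole from each band.
Suppose that these curves do not fill.
By Lemma~\ref{lem:fill} there is a simple geodesic segment $e$ which joins two cone points, possibly equal, has no cone points inside, and avoids $\Gamma$.
For small $t>0$ cut out the rhombus with diagonal $e$ and width $t$, and glue its sides by the reflection in $e$.
This creates one cone point of angle greater than $2\pi$ and decreases the angles at the ends of $e$ by $O(t)$.
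So the new surface is nonpositively curved.
Its area is smaller by $t|e|/2$.
A map which is piecewise affine near $e$ and fixes the old cone points identifies it with the old surface, with bi-Lipschitz constant $1+Ct$.

Fix a radial function $\psi\ge0$ on the unit disk which is smooth and subharmonic outside the origin, equals $\mathrm{const}-\log|z|$ near the origin, is positive for $|z|\le3/4$, and vanishes near the boundary.
Let $\delta$ be so small that the $\delta$-balls about the old cone points are disjoint cones avoiding $\Gamma$.
Identify each ball conformally with the unit disk, with the cone point at the origin, and multiply the length element there by $\exp(t\delta^{-3/2}\psi)$.
For small $t$ the curvature stays nonpositive.
The area grows by at most $C't\delta^{1/2}$.
The length of every noncontractible curve entering one of the disks $\{|z|\le1/2\}$ grows by at least $ct\delta^{-1/2}$.
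The positive constants $c,C,C'$ do not depend on $\delta$, so we can fix $\delta$ with
\[
C'\delta^{1/2}<|e|/2,\qquad c\,\delta^{-1/2}>C.
\]
The resulting metrics have smaller area than the original one and converge to it in the Lipschitz topology as $t\to0$.

By local minimality they contain noncontractible closed curves $c_t$ of length less than one.
A subsequence converges to a systole $\gamma$ of the original surface, and its terms are eventually homotopic to $\gamma$.
If $\gamma$ is homotopic to a curve of $\Gamma$, we get a contradiction, because that curve is still a closed geodesic of length one.
Otherwise $\gamma$ passes through a cone point.
Then $c_t$ enters one of the disks $\{|z|\le1/2\}$, and its new length is at least $1-Ct+ct\delta^{-1/2}>1$.
This is again a contradiction, so the curves of $\Gamma$ fill.

In particular $\Gamma$ is connected, and so is the union $U$ of the open bands.
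The union of all systoles consists of $\overline U$ and finitely many geodesics.
Its interior lies between $U$ and $\overline U$, and is therefore connected. \qed

\end{document}
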